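\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\pc}{p_{\mathrm c}}
\newcommand{\nc}{n_{\mathrm c}}
\newcommand{\xc}{x_{\mathrm c}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}

\title{The Minimax Sample Size for Binomial Top-$t$ Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that the best $t$ of $k$ Bernoulli populations must be identified with probability $P^*$ whenever they lead the others by $\delta$. We show that the least number of observations per population is
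\[
 n^*=\Bigl\lceil N(a,b)+\frac{1+v}{6}+O(\delta)\Bigr\rceil ,
\]
uniformly in $k\ge3$, $t$, $P^*\ge1/2$ and $\delta$ bounded away from one. Here $a+b$ is Bechhofer's constant for normal means, $a$, $b$ and $v$ are conditional moments in the normal problem, and $N$ is an explicit relative-entropy transform. The formula gives the exact integer unless its argument is within $O(\delta)$ of an integer. We also locate the least-favorable configuration. Designing at the symmetric center $(1-\delta)/2$ understates $n^*$ by an amount of order $(a-b)^2$, up to a bounded error. This amount is bounded for fixed $k$, but it has order $\log k$ when $t=1$ and $P^*$ is fixed. The proof expresses correct selection as the event that two independent Gaussian maxima fall below a binomial trade-off curve, and compares that curve with a line.
\end{abstract}

\maketitle

\section{Introduction}

In fixed-sample binomial selection, $n$ observations are taken from each of $k$ Bernoulli populations, and the $t$ largest success counts are chosen, with ties broken uniformly. The experimenter requires a probability of correct selection (PCS) of at least $P^*$ whenever the $t$ best success probabilities exceed the rest by $\delta$. By monotonicity~\cite{Bofinger}, it suffices to consider $k-t$ populations at a level $p$ and $t$ populations at $p+\delta$. If $P_n(p)$ denotes the PCS there, the design problem, posed for $t=1$ by Sobel and Huyett~\cite{SobelHuyett}, is to find
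\begin{equation}\label{eq:nstar}
 n^*=\min\Bigl\{n\ge1:\ \min_{0\le p\le1-\delta}P_n(p)\ge P^*\Bigr\}.
\end{equation}
Least-favorable configurations are sought for the sake of this number. It can be computed case by case. Our aim is a formula for it, and for the minimizing $p$, that holds when $k$, $t$, $\delta$ and $P^*$ vary together.

The usual answer comes from normal theory. Let $d$ be Bechhofer's constant~\cite{Bechhofer}, the standardized gap at which the normal problem has PCS equal to $P^*$. A normal approximation at the center $\pc=(1-\delta)/2$, which goes back to~\cite{SobelHuyett}, gives
\begin{equation}\label{eq:normal}
 n^*\approx\frac{d^2(1-\delta^2)}{4\delta^2}.
\end{equation}
For two populations the center is exactly least favorable: Eaton and Gleser~\cite{EatonGleser} proved this for $n\ge\max\{4,\delta^{-1}\}$, and Wu and Chen~\cite{WuChen} for all $n$. The main theorem of~\cite{WuChen}, which is our starting point, fixes $k,t,\delta$ and lets $n\to\infty$. The least-favorable location is then equal to $\pc$ if $k=2t$ and exponentially close to $\pc$ otherwise. In that limit the PCS tends to one, and the threshold on $n$ depends on $k$, $t$ and $\delta$, so the theorem does not determine $n^*$ at a prescribed level. The large-deviation analyses of Glynn and Juneja~\cite{GlynnJuneja} and Shi, Peng and Tuffin~\cite{ShiPengTuffin} also keep $k$ fixed. Dong and Zhu~\cite{DongZhu} treat the central, moderate and large-deviation regimes separately for two populations. For normal populations, the first-order sample size is known as $P^*\to1$ by Dudewicz~\cite{Dudewicz}, and as $k\to\infty$ by Robbins and Siegmund~\cite{RobbinsSiegmund} and Jacobovic and Zuk~\cite{JacobovicZuk}.

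Our main theorem covers all these regimes for the binomial problem at once. The normal problem supplies a splitting $d=a+b$ and a variance $v\in(0,1/2]$. With an explicit function $N$ defined through relative entropy, we prove
\[
 n^*=\Bigl\lceil N(a,b)+\frac{1+v}{6}+O(\delta)\Bigr\rceil .
\]
The implied constant does not depend on $k$, $t$ or $P^*$. Thus $n^*$ is determined to within a bounded number of observations for every fixed gap. For small gaps it is determined exactly, apart from a narrow rounding window. The expansion
\[
 N(a,b)=\frac{d^2}{4\delta^2}-\frac{d^2}{8}+\frac{5(a-b)^2}{72}+O(\delta^2d^2)
\]
shows that, for small $\delta$, \eqref{eq:normal} falls short by an amount of order $d^2$.

The theorem also shows when the center can be trusted. For $k\ge2t$, the least-favorable location lies about $\delta(a-b)/(6d)$ to the right of $\pc$, and
\[
 a-b=\bigl(2\sqrt{2\log(k-t)}-d\bigr)_++O(1).
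\]
The limit studied in~\cite{WuChen} lies on the side where the positive part vanishes. Selecting the best of many populations at a fixed level lies on the other side. There the displacement has order $\delta$, and a centered design is too small by order $\log k$ observations per population.

The proof does not expand in pairwise errors, since such an expansion is inaccurate for large $k$ at a fixed level. After a change of variables, correct selection is the event that a pair $(W,V)$ of Gaussian maxima lies below the trade-off curve for testing $\Bin(n,p)$ against $\Bin(n,p+\delta)$. The law of $(W,V)$ depends only on $(k,t)$, and the curve only on $(n,p,\delta)$. In the normal problem the curve is the line $x+y=d$. We average the distance between curve and line under the conditional law of $W$ given $W+V=d$. The main work is to make this average accurate to a fraction of one observation, uniformly in $k$, $t$ and $P^*$. Our expansion of the curve adapts Temme's treatment of the incomplete beta function~\cite{Temme}. The convex region of pairs of relative entropies behind $N$ was studied by Sason~\cite{Sason}.

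Section~\ref{sec:main} states the results. Section~\ref{sec:curve} gives the representation and three lemmas, from which Section~\ref{sec:proof} derives the theorem. Sections~\ref{sec:numerical} and~\ref{sec:conclusion} contain a numerical check and concluding remarks. The lemmas are proved in the appendices.

\section{Problem and main result}\label{sec:main}

\subsection{Model and classical reduction}

Throughout, $q=p+\delta$, $r=k-t$ and $s=t$. Adding an independent uniform variable on $(0,1)$ to each count implements the tie breaking. So $P_n(p)$ is the probability that $r$ such scores built from $\Bin(n,p)$ all lie below $s$ scores built from $\Bin(n,q)$. The worst PCS over all configurations with gap at least $\delta$ is $\min_pP_n(p)$; see~\cite{Bofinger} or \cite[Section 2]{WuChen}. Besides $n^*$, we consider the size of the centered design,
\[
 \nc=\min\{n\ge1:P_n(\pc)\ge P^*\}\le n^*.
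\]

If the set of high populations is chosen uniformly at random, the posterior probability of a candidate set increases with its total count. Selecting the largest counts is therefore a Bayes rule, as in~\cite{BahadurGoodman}. It follows that no rule using $n<n^*$ observations per population meets the requirement. It also follows that $P_n(p)$ is nondecreasing in $n$, because a rule may ignore an observation.

Exchanging successes and failures exchanges $r$ with $s$ and $p$ with $1-\delta-p$. We therefore assume from now on that $r\ge s$, that is, $k\ge2t$.

\subsection{The Gaussian constants and their entropy transform}

Let $f_j=j\phi\Phi^{j-1}$ be the density of the maximum of $j$ independent standard normal variables. Let $W\sim f_r$ and $V\sim f_s$ be independent. Bechhofer's constant is defined by $\Pp(W+V\le d)=P^*$. Put
\[
 g=\int f_r(x)f_s(d-x)\,dx,\qquad \rho(x)=\frac{f_r(x)f_s(d-x)}{g},
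\]
so that $\rho$ is the density of $W$ given $W+V=d$. Let $a$ and $v$ be its mean and variance, and put $b=d-a$. These numbers depend only on $(k,t,P^*)$. Lemma~\ref{lem:gauss} shows that $a\ge b\ge0$ and $v\le1/2$.

Write $D(z\|p)=z\log\frac zp+(1-z)\log\frac{1-z}{1-p}$. Let $0<p<1-\delta$, and let $x,y\ge0$ be not both zero. As $z$ runs from $p$ to $q$, $D(z\|p)$ increases from zero and $D(z\|q)$ decreases to zero. Hence there are a unique $z\in[p,q]$ and a unique $N_p(x,y)>0$ with
\begin{equation}\label{eq:Np}
 2N_p(x,y)\,D(z\|p)=x^2,\qquad 2N_p(x,y)\,D(z\|q)=y^2 .
\end{equation}
Define
\[
 N(x,y)=\max_{0<p<1-\delta}N_p(x,y).
\]
By Lemma~\ref{lem:entropy}, the maximum is attained at a unique point $\bar p(x,y)$.

\subsection{Main result}

\begin{theorem}[Sample size and least-favorable location]\label{thm:main}
For each $\delta_1<1$ there is a constant $C$ with the following property. Let $t\ge1$, $k\ge2t$, $0<\delta\le\delta_1$ and $1/2\le P^*<1$, with $P^*\ge3/4$ if $k=2$. Then
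\begin{equation}\label{eq:main}
 n^*=\Bigl\lceil N(a,b)+\frac{1+v}6+e^*\Bigr\rceil,\qquad
 \nc=\Bigl\lceil N_{\pc}(a,b)+\frac{1+v}6+e_{\mathrm c}\Bigr\rceil
\end{equation}
for some $|e^*|,|e_{\mathrm c}|\le C\delta$. Moreover, if $n$ satisfies $\min_pP_n(p)=P^*$, then every minimizer $p$ of $P_n$ satisfies
\begin{equation}\label{eq:location}
 |p-\bar p(a,b)|\le C\sqrt{\delta/n}.
\end{equation}
\end{theorem}

The last assertion applies to every $n$ whose worst-case PCS lies in the stated range, by taking that value as $P^*$. Since $(1+v)/6\in(1/6,1/4]$, the first assertion gives $n^*\in\{\lceil N(a,b)\rceil,\lceil N(a,b)\rceil+1\}$ for all $k,t,P^*$ once $\delta$ is below an absolute constant.

Below, $c$ and $C$ are positive constants that may change from line to line. They, and the constants in $O(\cdot)$ and $\asymp$, depend only on $\delta_1$ and on other constants that have been fixed, never on $k$, $t$, $P^*$ or $n$.

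\begin{corollary}[Explicit form and the cost of centering]\label{cor:explicit}
Under the hypotheses of Theorem~\ref{thm:main},
\begin{align}
 N(a,b)&=\frac{d^2}{4\delta^2}-\frac{d^2}8+\frac{5(a-b)^2}{72}+O(\delta^2d^2),\label{eq:Nexp}\\
 \bar p(a,b)-\pc&=\frac{\delta(a-b)}{6d}\{1+O(\delta^2)\},\label{eq:pexp}\\
 N(a,b)-N_{\pc}(a,b)&=\frac{(a-b)^2}{36}\{1+O(\delta^2)\}.\label{eq:cost}
\end{align}
The factors in braces are bounded below by a positive constant. Furthermore,
\begin{equation}\label{eq:transition}
 a-b=\bigl(2\sqrt{2\log(k-t)}-d\bigr)_++O(1).
\end{equation}
If $k=2t$, then $N(a,b)=N_{\pc}(a,b)=d^2/\{-4\log(1-\delta^2)\}$.
\end{corollary}

Thus $n^*-\nc$ is bounded along a sequence of problems exactly when $d\ge2\sqrt{2\log(k-t)}-O(1)$. This holds for all balanced problems. If $t=1$ and $P^*$ is fixed, then $d=\sqrt{2\log k}+O(1)$, so $n^*-\nc$ has order $\log k$ as $k\to\infty$. In that limit $\bar p(a,b)$ tends to the minimizer of $D(p+\delta\|p)$.

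The same number solves the distribution-free selection problem of Kalyanakrishnan and Stone~\cite{KalyanakrishnanStone} under uniform sampling. The reduction to binary outcomes is standard; see Schlag~\cite{Schlag}.

\begin{corollary}[Bounded outcomes]
Let the populations have arbitrary laws on $[0,1]$, and let $\vartheta$ be the $t$th largest mean. A rule based on $n$ observations per population can guarantee, with probability $P^*$, that all $t$ selected means exceed $\vartheta-\delta$ if and only if $n\ge n^*$.
\end{corollary}

\begin{proof}
Necessity follows from the two-level Bernoulli configurations. For sufficiency, replace each observation by a Bernoulli variable with that success probability, and select the largest counts. Suppose that some population has mean at most $\vartheta-\delta$, since otherwise there is nothing to prove. There are at most $k-t$ such populations. By monotone coupling, with probability at least $P_n(\vartheta-\delta)$ they all score below the $t$ best populations, and then none of them is selected.
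\end{proof}

\section{The trade-off curve expansion}\label{sec:curve}

Let $0<p<1-\delta$, and let $F_p$ be the distribution function of the score built from $\Bin(n,p)$. For a threshold $\tau\in(0,n+1)$ put
\[
 x(\tau)=\Phi^{-1}(F_p(\tau)),\qquad y(\tau)=-\Phi^{-1}(F_q(\tau)).
\]
These points form the graph of a decreasing function $Y=Y_{n,p}$ on $\mathbb R$. It is the usual trade-off curve between the two error probabilities of a test, on the probit scale.

\begin{proposition}[Representation]\label{prop:rep}
Let $\cF=\cF_{n,p}=\{(x,y):y>Y(x)\}$. Then $1-P_n(p)=\Pp\{(W,V)\in\cF\}$.
\end{proposition}

\begin{proof}
The increasing map $x(\cdot)$ makes the low scores standard normal, and the decreasing map $y(\cdot)$ does the same for the high scores. So $W=x(\text{largest low score})$ and $V=y(\text{smallest high score})$ have the required joint law. Selection is incorrect precisely when $V>y(\text{largest low score})=Y(W)$.
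\end{proof}

The set $\cF$ is increasing: it is preserved when either coordinate increases. We will compare it with the half-plane $\cH=\{x+y>d\}$, which has probability $1-P^*$. From now on, $\Pp$ applied to a subset of the plane refers to the law of $(W,V)$.

\subsection{The binomial curve}

The signed root $\zeta(z,p)=\operatorname{sgn}(z-p)\sqrt{2D(z\|p)}$ is smooth on $(0,1)^2$, with $\partial_z\zeta>0>\partial_p\zeta$. Put $\chi(\theta)=(1-2\theta)^2-1/2$, so that $\int_0^1\chi=-1/6$.

\begin{lemma}[Threshold expansion]\label{lem:binomial}
Let $\tau=m+\theta$ with $m$ an integer and $\theta\in[0,1]$, and put $z=m/n$. Define $T=T_{n,\tau}$ by $\Phi^{-1}(F_p(\tau))=\sqrt n\,T(\zeta(z,p))$ for $0<p<1$. Uniformly for $z$ and $p$ in a compact subset of $(0,1)$, and with $\zeta=\zeta(z,p)$,
\[
 T(\zeta)=\zeta+O(n^{-1}),\qquad
 T'(\zeta)=1+\frac{\chi(\theta)+O(|z-\frac12|+|\zeta|+n^{-1/2})}{2n}.
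\]
\end{lemma}

\subsection{The Gaussian weight}

Let $x_0$ be the mode of $\rho$, and put $y_0=d-x_0$, $\sigma=\sqrt v$ and $f_0=f_r(x_0)f_s(y_0)$. We use the coordinates and weights
\[
 u=x-x_0,\qquad \xi=x+y-d,\qquad Q(u)=(x_0-y_0)|u|+u^2,\qquad R(u)=1+\frac{|u|}\sigma+u^2 .
\]
Write the joint density of $(W,V)$ as $f_r(x)f_s(y)=f_0e^{-E(u,\xi)}$. We use $x_\pm$ for positive and negative parts.

\begin{lemma}[Uniform Gaussian estimates]\label{lem:gauss}
The following hold with absolute constants.

\noindent\textup{(a)} $a\ge b\ge0$, $x_0\ge y_0\ge0$, $d\ge c$, $f_0\ge ce^{-d^2/2}$ and $\log\{rs/(1-P^*)\}\le Cd^2$. Also \eqref{eq:transition} holds.

\noindent\textup{(b)} $c/d\le\sigma\le1/\sqrt2$, $|a-x_0|\le C\sigma$, $g\asymp\sigma f_0$ and $\sigma(x_0-y_0)\le C$. In particular $Q\le CR$.

\noindent\textup{(c)} $E=\lambda\xi+A(u)+B(\xi-u)$, where $0\le\lambda\le d$, $A(u)\ge u^2/2$ and $B(w)\ge w^2/2$. Moreover,
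\begin{align}
 A(u)&\ge Q(u)/2-1,\label{eq:G1}\\
 A(u)+B(\xi-u)&\ge cR(u)-C\qquad\text{if }|\xi|\le\sigma+|u|/2,\label{eq:G2}\\
 |\partial_\xi E|&\le C(d+|\xi-u|)\{1+B(\xi-u)\},\label{eq:G3}\\
 E&\ge\tfrac12(x^2+y^2-x_0^2-y_0^2)+K(x_0-y_0)u_--C_K\quad\text{for each }K>0.\label{eq:G4}
\end{align}

\noindent\textup{(d)} There is an interval $I$, on which $R\le C$, such that each of the two strips $\{u\in I,\ 0<\pm\xi<1/d\}$ has probability at least $cg/d$.
\end{lemma}

In particular $\rho(x)\le C\sigma^{-1}e^{-cR(u)}$, so each power of $R$ has bounded expectation under $\rho$.

\subsection{The entropy geometry}

The first part of the next lemma makes $\bar p$ well defined. The other parts are needed only when $\delta$ is not small.

\begin{lemma}[Level sets of $N$]\label{lem:entropy}
\textup{(a)} For $x,y\ge0$ not both zero, $p\mapsto1/N_p(x,y)$ has a positive second derivative on $(0,1-\delta)$ and attains its minimum there.

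Now fix $\delta_0>0$ and let $\delta_0\le\delta\le\delta_1$. There are $c_0,c_1\in(0,1)$ such that the following hold with
\[
 \cS=\{(x,y)\ne0:\ x+c_0y\ge0,\ y+c_0x\ge0\},\qquad \cP=[c_1,1-\delta-c_1].
\]

\noindent\textup{(b)} The functions $N_p$ \textup($p\in\cP$\textup), $N$ and $\bar p$ extend smoothly to $\cS$, uniformly in $p$ and $\delta$, and $\bar p\in\cP$. Both $N_p$ and $N$ are homogeneous of degree two, with both partial derivatives of order $x+y$. The functions $N$ and $N_{\pc}$ are symmetric in $(x,y)$, and $N-N_p\asymp(x+y)^2(p-\bar p)^2$.

\noindent\textup{(c)} Let $n\ge C$ and $(x,y)\in\cS$. If $(x,y)\in\cF_{n,p}$, then $N_p(x,y)\ge n-C$ when $p\in\cP$, and $N(x,y)\ge(1+c)n$ when $p\notin\cP$. Conversely, if $p\in\cP$ and $n+C\le N_p(x,y)\le(1+c)n$, then $(x,y)\in\cF_{n,p}$.

\noindent\textup{(d)} Fix $C_1$, and let $d$ be sufficiently large. If $N(x_+,y_+)\ge N(x_0,y_0)-C_1$, then
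\[
 x^2+y_+^2-x_0^2-y_0^2\ge cQ(u)-C(x_0-y_0)u_--C .
\]
The same is true with $N_{\pc}$ in place of $N$.
\end{lemma}

\section{Proof of the main theorem}\label{sec:proof}

Write $N=N(a,b)$, $\bar p=\bar p(a,b)$ and $\kappa=(1+v)/6$. We first record a crude bound. The Chernoff bound for one low--high comparison is $\{\sqrt{pq}+\sqrt{(1-p)(1-q)}\}^{2n}$, so a union bound gives
\begin{equation}\label{eq:crude}
 1-P_n(p)\le rs\exp\Bigl\{-\frac{n\delta^2}{4\min(q,1-p)}\Bigr\}.
\end{equation}
By Lemma~\ref{lem:gauss}(a), $\min_pP_n(p)>P^*$ once $n\ge Cd^2/\delta^2$. Pinsker's inequality gives $N\le d^2/(4\delta^2)$.

\subsection{Small gaps}

One additional observation moves the curve by about $2\delta^2/d$. Put $\varepsilon=\delta^2/d$ and $\mathcal W=\{x:|x|\le d/\sqrt\delta\}$.

\begin{lemma}[Linearization]\label{lem:linear}
Let $h$ be measurable, with $|h(x)|\le K\varepsilon R(u)$ on $\mathcal W$. If $\delta$ is sufficiently small in terms of $K$, then
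\[
 \Pp\{V\le d-W+h(W)\}-P^*=g\Bigl\{\int_{\mathcal W}\rho h\,dx+O_K(\varepsilon\delta)\Bigr\}.
\]
\end{lemma}

\begin{proof}
We have $\Pp(W\notin\mathcal W)\le2re^{-d^2/(2\delta)}$. This is at most $g\varepsilon\delta$ for small $\delta$, because $r\le e^{Cd^2}$, $g\ge ce^{-d^2/2}/d$ and $d\ge c$. The contribution of $\mathcal W$ to the difference is
\[
 f_0\int_{\mathcal W}\int_0^{h(x)}e^{-E(u,\xi)}\,d\xi\,dx .
\]
On $\mathcal W$ we have $|u|\le2d/\sqrt\delta$, and $1/\sigma\le Cd$. Hence $|\xi|\le K\varepsilon R$ implies $|\xi|\le\sigma+|u|/2$ and $\lambda|\xi|\le K\delta^2R$. By \eqref{eq:G2} and \eqref{eq:G3},
\[
 |\partial_\xi e^{-E}|\le C(d+|u|)\,e^{K\delta^2R-(A+B)/2}\le C(d+|u|)e^{-cR}.
\]
Replacing $E(u,\xi)$ by $E(u,0)$ therefore costs at most
\[
 Cf_0\int(K\varepsilon R)^2(d+|u|)e^{-cR}\,du\le C_K\,\sigma f_0\,\varepsilon^2d=O_K(g\varepsilon\delta^2).
\]
Finally, $f_0e^{-E(u,0)}=g\rho(x)$.
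\end{proof}

\begin{proposition}[Local expansion of the PCS]\label{prop:small}
There are absolute constants $M$ and $\delta_0$ such that the following holds for $\delta\le\delta_0$ and $|n-N|\le2$. If $|p-\bar p|\le M/\sqrt N$, then
\begin{equation}\label{eq:local}
 P_n(p)-P^*=\frac{g\delta}{\sqrt N}\bigl\{n-N-\kappa+4N(p-\bar p)^2+O(\delta)\bigr\}.
\end{equation}
For all other $p$, $P_n(p)>P^*$. Formula \eqref{eq:local} also holds with $N_{\pc}(a,b)$ in place of $N$ throughout and $\pc$ in place of both $p$ and $\bar p$.
\end{proposition}

\begin{proof}
\emph{Step 1: the entropy curve.} Write $p=\pc+\gamma$, so that $p$ and $q$ equal $\frac12+\gamma\mp\delta/2$. Eliminate $z$ from
\[
 \omega=\tfrac12\{\zeta(z,p)+\zeta(z,q)\},\qquad 2\delta\,\Omega(\omega,\gamma,\delta)=\zeta(z,p)-\zeta(z,q).
\]
The function $\Omega$ is smooth for $\gamma$ in a compact subset of $(-\frac12,\frac12)$ and for small $\omega$ and $\delta$, including $\delta=0$. It is even in $\delta$, it is invariant under $(\omega,\gamma)\mapsto(-\omega,-\gamma)$, and $\Omega(0,\gamma,0)=(1-4\gamma^2)^{-1/2}$.

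With $\alpha=p-\frac12$ and $\iota=z-p$, Taylor expansion of $D$ gives $\zeta=2\iota\{1+2\alpha^2+\frac43\alpha\iota+\frac13\iota^2+\cdots\}$. Hence $-\partial_p\zeta=2\{1+2\alpha^2-\frac43\alpha\iota-\frac13\iota^2+\cdots\}$, the omitted terms having degree at least four. Averaging over $[p,q]$ yields
\begin{equation}\label{eq:Omega}
 \Omega=1+\frac{\delta^2}4+2\gamma^2-\frac23\gamma\omega-\frac{\omega^2}{12}+O\bigl((|\omega|+|\gamma|+\delta)^4\bigr).
\end{equation}
Put $\Psi(\Delta,\gamma,n)=2\delta\sqrt n\,\Omega(\Delta/\sqrt n,\gamma,\delta)$, which is increasing in $n$. By \eqref{eq:Np}, $N_p(a,b)$ is the solution $n$ of $\Psi(a-d/2,\gamma,n)=d$.

The minimizer of $\Omega$ in $\gamma$ is odd in $\omega$ and equals $\frac\omega6\{1+O(\omega^2+\delta^2)\}$. Choosing $\gamma$ in this way gives a local maximum of $N_p(a,b)$, which is global by Lemma~\ref{lem:entropy}(a). So, with $\bar\omega=(a-b)/(2\sqrt N)$ and $\bar\gamma=\bar p-\pc$,
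\begin{equation}\label{eq:base}
 N=\frac{d^2}{4\delta^2\,\Omega(\bar\omega,\bar\gamma,\delta)^2},\qquad
 \bar\omega=\frac{\delta(a-b)}d\{1+O(\delta^2)\},\qquad
 \bar\gamma=\frac{\bar\omega}6\{1+O(\delta^2)\},
\end{equation}
and $\partial_\gamma\Omega(\bar\omega,\bar\gamma,\delta)=0$. In particular $\delta/\sqrt N\asymp\varepsilon$ and $n^{-1/2}\asymp\delta/d$.

\emph{Step 2: the binomial curve.} We have $n\ge d^2/(5\delta^2)$. By \eqref{eq:crude} and Lemma~\ref{lem:gauss}(a), there is an absolute $c_2>0$ such that $P_n(p)>P^*$ whenever $p<c_2$ or $q>1-c_2$, provided $\delta$ is small. Consider the remaining $p$, and put $h(x)=Y(x)-(d-x)$.

On $\mathcal W$ we have $|x|/\sqrt n\le C\sqrt\delta$. By Lemma~\ref{lem:binomial} and monotonicity, the corresponding thresholds $m+\theta$ satisfy $|m/n-p|\le C\sqrt\delta$. On the curve, $x+y$ is $\sqrt n$ times the integral of $T'$ from $\zeta(z,q)$ to $\zeta(z,p)$, and $(x-y)/(2\sqrt n)=\omega+O(1/n)$. Since $\partial_\omega\Omega=O(|\omega|+|\gamma|)$, the lemma gives
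\[
 d+h=\Psi\Bigl(x-\frac d2-\frac h2,\gamma,n\Bigr)\Bigl\{1+\frac{\chi(\theta)+O(|\gamma|+\delta+|x|/\sqrt n)}{2n}\Bigr\}.
\]
As $\partial_\Delta\Psi=O(\delta)$, we may solve for $h$ to get $h=\{1+O(\delta)\}\tilde h$, where
\begin{equation}\label{eq:htilde}
 \tilde h=\Psi\Bigl(x-\frac d2,\gamma,n\Bigr)-d+\frac\delta{\sqrt N}\bigl\{\chi(\theta)+O(|\gamma|+\delta+|x|/\sqrt n)\bigr\}.
\end{equation}
Put $u'=x-a$ and $\gamma'=p-\bar p$. By Lemma~\ref{lem:gauss}(b), $1+|u'|/\sigma+u'^2\asymp R$. We expand $\Psi$ about $(a-d/2,\bar\gamma,N)$, where it equals $d$. The linear term in $u'$ is $(\delta/\sqrt N)\beta u'$, with
\[
 \beta=2\sqrt N\,\partial_\omega\Omega(\bar\omega,\bar\gamma,\delta)=O(a-b)=O(1/\sigma).
\]

\emph{Step 3: distant locations.} On the range considered, $\partial_\gamma^2\Omega\ge3$ and the other second derivatives are bounded. Taylor's theorem and the inequality $C\sqrt N|\gamma'u'|\le N\gamma'^2+C^2u'^2$ give
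\[
 \tilde h\ge\frac\delta{\sqrt N}(N\gamma'^2-CR).
\]
If $|\gamma'|>M/\sqrt N$, then $h\ge(\delta/\sqrt N)(M^2/2-CR)$ on $\mathcal W$, with $C$ independent of $M$. Apply Lemma~\ref{lem:linear} to this lower bound. Since $\int\rho R\le C$, we obtain $P_n(p)>P^*$ by choosing first $M$ large and then $\delta_0$ small.

\emph{Step 4: nearby locations.} Let $|\gamma'|\le M/\sqrt N$. Boundedness of the second derivatives gives $|h|\le C\varepsilon R$ on $\mathcal W$, so Lemma~\ref{lem:linear} applies to $h$. Here $|\gamma|+|x|/\sqrt n=O(\delta R)$, and the Hessian of $\Omega$ differs from its value at the origin by $O(\delta^2R)$. So \eqref{eq:Omega} and \eqref{eq:htilde} give
\[
 h=\frac\delta{\sqrt N}\Bigl\{n-N+4N\gamma'^2+\Bigl(\beta-\frac43\sqrt N\gamma'\Bigr)u'-\frac{u'^2}6+\chi(\theta)+O(\delta R^2)\Bigr\}.
\]
Under $\rho$, the variable $u'$ has mean zero and variance $v$. Restricting to $\mathcal W$ changes these averages by a negligible amount.

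It remains to average $\chi(\theta)$. The thresholds in $[m,m+1]$ correspond to a cell of $x$-values of length $O(n^{-1/2})$. On this cell $\theta$ is an affine function of $\Phi(x)$, so it is within $O((1+|x|)/\sqrt n)$ of the affine function of $x$ with the same endpoint values. The mean of $\chi(\theta)$ over the cell is therefore $-1/6+O((1+|x|)/\sqrt n)$. The unimodal density $\rho$ has total variation $O(1/\sigma)$, so replacing it by a constant on each cell costs $O(1/(\sigma\sqrt n))$. Thus
\[
 \int_{\mathcal W}\rho\,\chi(\theta)\,dx=-\frac16+O\Bigl(\frac d{\sqrt n}\Bigr)=-\frac16+O(\delta).
\]
Lemma~\ref{lem:linear} and Proposition~\ref{prop:rep} now give \eqref{eq:local}.

For the centered statement, expand about $(a-d/2,0,N_{\pc}(a,b))$ instead. Then $\gamma'=0$, so the vanishing of $\partial_\gamma\Omega$ is not needed, and $\beta=O(a-b)$ still holds.
\end{proof}

\subsection{Gaps bounded away from zero}

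Now let $\delta_0\le\delta\le\delta_1$, and put $N_0=N(x_0,y_0)\asymp d^2$ and $\bar p_0=\bar p(x_0,y_0)$. On the line $x+y=d$, the function $N(x,y)$ is $d^2$ times a smooth even function of $(x-y)/d$. Hence
\begin{equation}\label{eq:line}
 |N(x,d-x)-N_0|\le CQ(u)\qquad\text{for }(x,d-x)\in\cS .
\end{equation}
In particular $N=N_0+O(1)$. Also $\bar p=\bar p_0+O(1/d)$, since $\bar p(x,y)$ is smooth and homogeneous of degree zero.

\begin{proposition}[Bounded error]\label{prop:large}
For each $C_1\ge0$ there are $M$ and $d_0$ such that the following hold when $d\ge d_0$.

\noindent\textup{(i)} $P_n(p)>P^*$ if $n\ge N_0+M$, or if $n\ge N_0-C_1$ and $|p-\bar p_0|\ge M/d$.

\noindent\textup{(ii)} $P_n(\bar p_0)<P^*$ if $n\le N_0-M$.

\noindent Moreover $|\nc-N_{\pc}(x_0,y_0)|\le M+1$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:rep}, $P_n(p)-P^*=\Pp(\cH\setminus\cF)-\Pp(\cF\setminus\cH)$. We show that one of these sets contains a strip from Lemma~\ref{lem:gauss}(d), while the other has a smaller probability.

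\emph{Step 1: a tail estimate.} Suppose that every point of a set $\mathcal G$ satisfies
\begin{equation}\label{eq:tailhyp}
 E\ge cQ(u)-C,\qquad |\xi|\le C\{1+Q(u)\}/d .
\end{equation}
We claim that $E\ge cR(u)-C$ on $\mathcal G$, with new constants. If $|\xi|\le|u|/2$, then \eqref{eq:G2} and $\lambda\le d$ give $E\ge cR-C(1+Q)$. A convex combination of this bound and the first bound in \eqref{eq:tailhyp} proves the claim. If $|\xi|>|u|/2$, then $|u|/\sigma\le Cd|\xi|\le C(1+Q)$, and the first bound suffices. Consequently, for every $M_1$,
\begin{equation}\label{eq:tail}
 \Pp(\mathcal G\cap\{R>M_1\})\le\frac{Cf_0}d\int_{R>M_1}Re^{-cR}\,du\le Ce^{-cM_1}\frac gd .
\end{equation}

\emph{Step 2: proof of \textup{(i)}.} Take $p$ in the open interval. The margin obtained below is uniform, so the endpoints follow by continuity. By Lemma~\ref{lem:entropy}(c), $N(x,y)\ge N_0-C$ on $\cF\cap\cS$, where $C$ depends on $C_1$ but not on $M$. Since $\cF$ is increasing, $N(x_+,y_+)\ge N_0-C$ on all of $\cF$. Combining Lemma~\ref{lem:entropy}(d) with \eqref{eq:G4}, for a large $K$, gives
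\[
 E\ge cQ(u)+\tfrac12y_-^2-C\qquad\text{on }\cF .
\]
Outside $\cS$, either $x\le x_0/2$ or $y_-\ge c_0x_0/2$. So $E\ge cd^2-C$ on $\cF\setminus\cS$. Everywhere, $E\ge\frac14\{u^2+(y-y_0)^2\}-Cd^2$. Hence $\Pp(\cF\setminus\cS)\le Cf_0d^2e^{-cd^2}$, which is $o(g/d)$ as $d\to\infty$.

From a point of $(\cF\setminus\cH)\cap\cS$, move vertically up to the line $x+y=d$. The path stays in $\cS$, and $\partial_yN\ge cd$ along it. So \eqref{eq:line} gives $|\xi|\le C(1+Q)/d$, and this set satisfies \eqref{eq:tailhyp}. Choose $M_1$ so that $R\le M_1$ on $I$ and the right side of \eqref{eq:tail} is at most half the lower bound in Lemma~\ref{lem:gauss}(d).

For large $d$, the points with $R(u)\le M_1$ and $\xi=1/d$ lie in $\cS$. At these points $N(x,y)\le N_0+C'$ and $|\bar p(x,y)-\bar p_0|\le C'/d$, where $C'$ depends on $M_1$. By Lemma~\ref{lem:entropy}(b) and (c), under either hypothesis of (i) these points lie outside $\cF$, provided $M$ and then $d_0$ are large enough. So do all points below them. Thus $\cH\setminus\cF$ contains the upper strip, and $\cF\setminus\cH\subset\{R>M_1\}$. It follows that $P_n(p)-P^*\ge cg/d$.

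\emph{Step 3: proof of \textup{(ii)}.} Take $p=\bar p_0$. By monotonicity we may take $n=\lfloor N_0-M\rfloor$. The functions $N_p$ and $N$ have the same value and gradient at $(x_0,y_0)$, and their second derivatives are bounded on $\cS$. So \eqref{eq:line} holds for $N_p$ as well.

Let $\mathcal D\subset\cS$ be the disc about $(x_0,y_0)$ of radius $c_3d$, with $c_3$ small. By Lemma~\ref{lem:entropy}(c), the points of $\mathcal D$ with $N_p\ge n+C$ belong to $\cF$. On $(\cH\setminus\cF)\cap\mathcal D$ we therefore have $N_p<N_0$, and so $0<\xi\le CQ/d$. On $\cH$ we have $E\ge A+B$. Hence \eqref{eq:G1} shows that $(\cH\setminus\cF)\cap\mathcal D$ satisfies \eqref{eq:tailhyp}, and $\Pp(\cH\setminus\mathcal D)\le Cf_0e^{-cd^2}$.

Choose $M_1$ as before. If $M$ and then $d_0$ are large, $\cF$ contains every point with $R\le M_1$ and $\xi=-1/d$, and all points above these. So $\cF\setminus\cH$ contains the lower strip, and $\cH\setminus\cF\subset\{R>M_1\}$. This proves (ii).

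For the last assertion, repeat Steps 2 and 3 with $p=\pc$ fixed and $N_{\pc}$ in place of $N$. This function has the properties used, namely symmetry, \eqref{eq:line} and Lemma~\ref{lem:entropy}(d).
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $\delta\le\delta_0$, decreasing $\delta_0$ if necessary. By Proposition~\ref{prop:small} and monotonicity in $n$, we have $\min_pP_n(p)>P^*$ for $n\ge N+\kappa+C\delta$, and $P_n(\bar p)<P^*$ for $n<N+\kappa-C\delta$. Hence
\[
 \lceil N+\kappa-C\delta\rceil\le n^*\le\lceil N+\kappa+C\delta\rceil,
\]
which is the first formula in \eqref{eq:main}. The second follows in the same way.

If $\min_pP_n(p)=P^*$, these bounds force $n=N+\kappa+O(\delta)$. A minimizer $p$ has $P_n(p)=P^*$, so it lies in the range of \eqref{eq:local}. That formula gives $N(p-\bar p)^2=O(\delta)$, which is \eqref{eq:location}.

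Now let $\delta_0\le\delta\le\delta_1$. It suffices to prove \eqref{eq:main} with bounded errors and \eqref{eq:location} with the bound $C/\sqrt n$. If $d$ is bounded, then all sample sizes in question are bounded, by \eqref{eq:crude} and Pinsker's inequality, and there is nothing to prove. For large $d$, Proposition~\ref{prop:large} with $C_1=0$ gives $n^*=N_0+O(1)=N+O(1)$, and likewise for $\nc$. It also gives $|n-N_0|\le M$ whenever $\min_pP_n(p)=P^*$. A second application, with this $M$ as $C_1$, shows that every minimizer is within $C/d\asymp n^{-1/2}$ of $\bar p_0$, and hence of $\bar p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
Let $\delta$ be small. By \eqref{eq:Omega}, $\Omega(\bar\omega,\bar\gamma,\delta)=1+\delta^2/4-5\bar\omega^2/36+O(\delta^4)$. So \eqref{eq:base} gives \eqref{eq:Nexp} and \eqref{eq:pexp}. Moving $\gamma$ from $\bar\gamma$ to $0$ raises $\Psi$ by $4\delta\sqrt N\bar\gamma^2\{1+O(\delta^2)\}$, while $\partial_n\Psi=(\delta/\sqrt N)\{1+O(\delta^2)\}$. Therefore $N-N_{\pc}(a,b)=4N\bar\gamma^2\{1+O(\delta^2)\}$, which is \eqref{eq:cost}.

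For $\delta\ge\delta_0$, \eqref{eq:Nexp} is trivial. Appendix~\ref{app:entropy} shows that $\bar p-\pc\asymp(a-b)/d$. Then $N-N_{\pc}(a,b)\asymp(a-b)^2$ by Lemma~\ref{lem:entropy}(b). Formula \eqref{eq:transition} is part of Lemma~\ref{lem:gauss}.

If $k=2t$, then $a=b=d/2$. By symmetry $\bar p=\pc$ and $z=1/2$ in \eqref{eq:Np}, and $2D(\frac12\|\pc)=-\log(1-\delta^2)$.
\end{proof}

\section{Numerical illustration}\label{sec:numerical}

For $k=2$ the formula can be checked by hand. The center is least favorable~\cite{WuChen}, and $P_n(\pc)$ is the probability that $\Bin(2n-1,(1+\delta)/2)$ is at least $n$. Also $d=\sqrt2\,\Phi^{-1}(P^*)$, $a=b$ and $v=1/2$. If we set $P^*=P_n(\pc)$, then $N+(1+v)/6$ should be close to $n$. Table~\ref{tab:check} shows the result for the large gap $\delta=1/2$.

\begin{table}[ht]
\centering
\caption{Two populations with $\delta=1/2$, at the level attained exactly by $n$ observations.}\label{tab:check}
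\begin{tabular}{lccccc}
\toprule
$n$ & 1 & 2 & 3 & 4 & 5\\
\midrule
$P^*=P_n(\pc)$ & 0.7500 & 0.8438 & 0.8965 & 0.9294 & 0.9511\\
$N+(1+v)/6$ & 1.04 & 2.02 & 3.02 & 4.01 & 5.01\\
Normal approximation \eqref{eq:normal} & 0.68 & 1.53 & 2.39 & 3.25 & 4.11\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:conclusion}

Up to $O(\delta)$ observations, the binomial design problem depends on $(k,t,P^*)$ only through three numbers from the normal problem. Bechhofer's constant $d$ sets the scale. Its splitting into $a+b$ determines the least-favorable location and the cost of ignoring it. The variance $v$ measures the effect of the curvature of the trade-off curve, and the constant $1/6$ is the average of a lattice correction.

The theorem has limits. We have not computed the constant $C$, and we have not treated $\delta\to1$. The bound \eqref{eq:location} is too coarse to detect the exponentially small displacement found by Wu and Chen for fixed $k$, so it complements their theorem. It does not decide whether the center is exactly least favorable in balanced problems, although it shows that centering then costs at most one observation when $\delta$ is small. We leave an explicit value of $C$, and the analogous formula for subset selection, as open problems.

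\appendix

\section{The threshold expansion}

\begin{proof}[Proof of Lemma~\ref{lem:binomial}]
For $X\sim\Bin(n,p)$ we have $F_p(\tau)=(1-\theta)\Pp(X\le m-1)+\theta\Pp(X\le m)$. Hence
\[
 -\partial_pF_p(\tau)=\binom nmp^m(1-p)^{n-m}\Bigl\{\frac{(1-\theta)m}p+\frac{\theta(n-m)}{1-p}\Bigr\}.
\]
As $p$ decreases from $1$ to $0$, the variable $\zeta=\zeta(z,p)$ increases over $\mathbb R$, with $d\zeta/dp=-(z-p)/\{\zeta p(1-p)\}$. So $F_p(\tau)$ is a distribution function in $\zeta$, with density proportional to $e^{-n\zeta^2/2}G(\zeta)$, where
\[
 G(\zeta)=\frac{(1-\theta)z(1-p)+\theta(1-z)p}{\sqrt{z(1-z)}}\cdot\frac{\zeta}{z-p}.
\]
The function $G$ is positive and smooth in $(\zeta,z,\theta)$. It satisfies $G(0)=1$ and $G\le C(1+|\zeta|)$.

Put $H(\zeta)=\zeta^{-1}\log G(\zeta)$ and $T_0=\zeta-H(\zeta)/n$. Suppose that the values of $\zeta$ under consideration lie in $[-Z,Z]$, and work on $[-Z-1,Z+1]$. There
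\[
 \frac d{d\zeta}\Phi(\sqrt n\,T_0)=\sqrt{\frac n{2\pi}}\;e^{-n\zeta^2/2}G(\zeta)\,e^{-H^2/(2n)}\Bigl(1-\frac{H'}n\Bigr).
\]
The ratio $\varrho$ of the true density to this one therefore satisfies $\varrho(\zeta)=\varrho(0)\{1+O(|\zeta|/n)\}$. Both densities have mass $1-O(e^{-cn})$ on the interval, and the mean of $|\zeta|$ is $O(n^{-1/2})$. So $\varrho(0)=1+O(n^{-3/2})$, and
\[
 \varrho(\zeta)=1+O(\epsilon_n(\zeta)),\qquad \epsilon_n(\zeta)=\frac{|\zeta|+n^{-1/2}}n .
\]
For $-Z\le\zeta\le0$, integrate over the lower tail. The mean absolute value on that tail is $|\zeta|+O(n^{-1/2})$, and the part below $-Z-1$ has relative size $O(e^{-cn})$. Thus
\[
 \Phi(\sqrt n\,T)=\Phi(\sqrt n\,T_0)\{1+O(\epsilon_n(\zeta))\}.
\]
Since $(\log\Phi)'(x)\asymp1+|x|$ for $x\le1$, this gives $T-T_0=O(n^{-2})$. The upper tail gives the same bound for $\zeta\ge0$. Comparing densities once more,
\[
 T'=\varrho\,T_0'\,e^{n(T^2-T_0^2)/2}=1-\frac{H'(0)}n+O(\epsilon_n(\zeta)).
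\]
At $z=1/2$, put $w=1-2p$. Then $\zeta^2=-\log(1-w^2)$ and $G=\{1+(1-2\theta)w\}\zeta/w$, so
\[
 \log G=(1-2\theta)\zeta+\Bigl\{\frac14-\frac{(1-2\theta)^2}2\Bigr\}\zeta^2+O(\zeta^3).
\]
By smoothness in $z$, $H'(0)=-\chi(\theta)/2+O(|z-\frac12|)$.
\end{proof}

\section{Uniform Gaussian estimates}

We use three known facts.

First, $\psi=\phi/\Phi$ is decreasing and convex, and $x+\psi(x)$ is positive and increasing~\cite{Sampford}. Also $\psi'=-(x+\psi)\psi$, and $\psi\le1$ on $[0,\infty)$.

Second, a log-concave density $\rho$ with mode $x_0$, mean $a$ and standard deviation $\sigma$ satisfies
\begin{equation}\label{eq:logconcave}
 \rho(x_0)\asymp1/\sigma,\qquad|a-x_0|\le C\sigma,\qquad\rho(x)\le C\rho(x_0)e^{-c|x-x_0|/\sigma},
\end{equation}
with absolute constants; see \cite[Section 5]{LovaszVempala}.

Third, $(\log\rho)''\le-2$ implies $\sigma^2\le1/2$~\cite{BrascampLieb}.

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
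\emph{Step 1: skewness.} The logarithmic derivative of $f_j$ is $-x+(j-1)\psi(x)$. It is convex, and its derivative is at most $-1$. The mode $m_j$ solves $(j-1)\psi(m_j)=m_j$. So $m_1=0$, $m_j$ increases with $j$, and $m_j=\sqrt{2\log j}+O(1)$.

If a density $\pi$ has a convex logarithmic derivative, then for every $m$ the function
\begin{equation}\label{eq:skew}
 w\longmapsto\log\pi(m+w)-\log\pi(m-w)
\end{equation}
is convex on $[0,\infty)$ and vanishes at $0$. When $m$ is the mode, its slope at $0$ also vanishes, so it is nonnegative. Hence $W-m_r$ and $V-m_s$ stochastically dominate symmetric variables, and $\Pp(W+V\ge m_r+m_s)\ge1/2$. Therefore $d\ge m_r+m_s$.

This gives $d\ge m_2>0$ for $k\ge3$. For $k=2$, $d\ge c$ by the assumption $P^*\ge3/4$. It also gives $\log r\le Cd^2$. Since $1-P^*\ge\Phi(-d/\sqrt2)$, we get $\log\{rs/(1-P^*)\}\le Cd^2$.

\emph{Step 2: signs of $a-b$ and $b$.} The density $\rho$ is the product of a function symmetric about $d/2$ and the nondecreasing function $\Phi^{r-s}$. So $a\ge b$ and $x_0\ge y_0$.

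Let $Z$ be standard normal and independent of $W$. Let $g_1$ be the density of $W+Z$, which is log-concave, and let $m$ be its mode. The density $\pi$ of $W$ given $W+Z=m$ has a convex logarithmic derivative. Its mean is $m$, because $g_1'(m)=0$.

By \eqref{eq:skew}, $\pi(m+w)-\pi(m-w)$ changes sign at most once on $w>0$, from negative to positive. Its integral against $w$ vanishes. Since $\sinh(yw)/w$ increases in $w$ for $y>0$, its integral against $\sinh(yw)$ is nonnegative. Now
\[
 g_1(m+y)=g_1(m)e^{-y^2/2}\int e^{y(x-m)}\pi(x)\,dx,
\]
so $g_1(m+y)\ge g_1(m-y)$ for $y>0$. The median of $W+Z$ is thus at least $m$. As $\Pp(W+Z\le d)\ge P^*\ge1/2$, we have $d\ge m$, and
\[
 \mathbb E(Z\mid W+Z=d)=-g_1'(d)/g_1(d)\ge0 .
\]
Replacing $Z$ by $V$ multiplies the conditional density by the nondecreasing function $\Phi^{s-1}$. Hence $b\ge0$.

\emph{Step 3: the exponent.} At the mode of $\rho$, the logarithmic derivatives of $f_r$ at $x_0$ and of $f_s$ at $y_0$ have a common value $-\lambda$. Since $x_0+y_0\ge m_r+m_s$, we have $\lambda\ge0$, $x_0\ge m_r$ and $y_0\ge m_s\ge0$. Put
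\[
 \eta=(r-1)\psi(x_0)=x_0-\lambda,\qquad \eta'=(s-1)\psi(y_0)=y_0-\lambda .
\]
Then $\lambda\le y_0\le d$ and $\eta\ge x_0-y_0$. The decomposition of $E$ holds with
\[
 A(u)=\frac{u^2}2+(r-1)\int_0^u\{\psi(x_0)-\psi(x_0+u')\}\,du',
\]
and with $B$ defined likewise from $s$ and $y_0$. Both functions are convex, with minimum zero at the origin.

For $u>0$ we have $\psi(x_0+u)\le\psi(x_0)e^{-x_0u}$. Convexity of $\psi$ gives $A(-u)\ge A(u)$ and $\psi(x_0-u)-\psi(x_0)\ge x_0\psi(x_0)u$. Since $\eta\le x_0$ and $\eta'\le y_0$, we obtain, for all real $u$ and $w$,
\begin{equation}\label{eq:AB}
 A(u)\ge\frac{u^2}2+\eta|u|-1,\qquad B(w)\ge\frac{w^2}2+\eta'|w|-1,\qquad A(u)\ge\frac{u^2}2+\frac{\eta^2u_-^2}2 .
\end{equation}
The first bound gives \eqref{eq:G1}. Next, $\frac12(x^2-x_0^2)=\lambda u+\eta u+u^2/2$, and similarly for $y$. Together with $\eta^2u_-^2/2\ge K\eta u_--K^2/2$, this turns \eqref{eq:AB} into \eqref{eq:G4}.

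For $w\ge0$, $0\le B'(w)\le w+d$. For $w<0$, use $|\psi'|\le(d+1)\psi$ on $(-\infty,y_0]$ to get
\[
 |B'(w)|\le|w|+(d+1)(s-1)\int_{y_0+w}^{y_0}\psi\le|w|+(d+1)\{B(w)+\eta'|w|\}.
\]
By \eqref{eq:AB}, $\eta'|w|\le B(w)+1$. This proves \eqref{eq:G3}.

\emph{Step 4: scales.} Put $\Lambda(u)=A(u)+B(-u)$, so that $\rho(x)=(f_0/g)e^{-\Lambda(u)}$ and $\Lambda''\ge2$. Then $v\le1/2$, and \eqref{eq:logconcave} gives $g\asymp\sigma f_0$, $|a-x_0|\le C\sigma$ and $\Lambda(u)\ge c|u|/\sigma-C$. By \eqref{eq:AB}, $\sigma\eta\le C\eta\int e^{-\Lambda}\le C$. For $|u|\le2/d$ we have $|\Lambda'(u)|\le Cd$, so $\Lambda\le C$ there. This gives $\sigma\ge c/d$ and completes (b).

Inequality \eqref{eq:G2} is trivial for $|u|\le4\sigma$. Otherwise $|\xi|\le3|u|/4$, so $A(u)+B(\xi-u)\ge\Lambda(u/4)\ge c|u|/\sigma-C$. Combine this with $A(u)\ge u^2/2$.

For (d), take $I=\{\Lambda\le C_2\}$, with $C_2\ge1$ so large that $I\supset[-2/d,2/d]$. By convexity of $\Lambda$, $|I|\ge c\int e^{-\Lambda}\ge c\sigma$, and $R\le C$ on $I$. If $|\xi|<1/d$ and both $u$ and $u-\xi$ lie in $I$, then $E\le1+2C_2$. For each such $\xi$, these $u$ fill at least half of $I$. So each strip has probability at least $c\sigma f_0/d$.

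\emph{Step 5: the remaining parts of \textup{(a)}.} Since $(\log f_r)''\le-1$, we have $f_r(m_r)\ge\phi(0)$. Since $x_0\ge m_r\ge0$, it follows that $f_r(x_0)\ge f_r(m_r)\phi(x_0)/\phi(m_r)\ge\phi(x_0)$. The same holds for $f_s(y_0)$, so $f_0\ge ce^{-d^2/2}$.

Finally, if $x_0\ge m_r+1$, then $x_0-y_0\le\eta\le m_re^{-m_r}\le1$. So $0\le x_0-\max(d/2,m_r)\le1$ in all cases. As $a-b=2x_0-d+O(1)$, this proves \eqref{eq:transition}.
\end{proof}

\section{The entropy geometry}\label{app:entropy}

The function $D(z\|p)$ is jointly convex, and its Hessian is the quadratic form
\begin{equation}\label{eq:hess}
 \frac1z\Bigl(dz-\frac zp\,dp\Bigr)^2+\frac1{1-z}\Bigl(dz-\frac{1-z}{1-p}\,dp\Bigr)^2 .
\end{equation}
This form is positive definite when $z\ne p$. All constants below are uniform for $\delta\in[\delta_0,\delta_1]$, by compactness.

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
\emph{Part \textup{(a)}.} Equations \eqref{eq:Np} say that
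\begin{equation}\label{eq:param}
 (x,y)=\sqrt{N_p}\,\bigl(\zeta(z,p),-\zeta(z,q)\bigr).
\end{equation}
For $z\in[p,q]$, the Jacobian of this map in $(N_p,z)$ does not vanish, because $\partial_z\zeta>0$ and $\zeta(z,p)\ge0\ge\zeta(z,q)$, not both zero. So $N_p(x,y)$ is smooth in all variables, and it extends smoothly a little beyond the closed quadrant.

Put $Z_\mu(p)=p^\mu q^{1-\mu}+(1-p)^\mu(1-q)^{1-\mu}$. The minimum of $\mu D(z\|p)+(1-\mu)D(z\|q)$ over $z$ is $-\log Z_\mu(p)$. It is attained where $\operatorname{logit}z=\mu\operatorname{logit}p+(1-\mu)\operatorname{logit}q$. Hence, for $x,y>0$,
\begin{equation}\label{eq:dual}
 \frac1{N_p(x,y)}=\max_{0<\mu<1}\frac{-2\log Z_\mu(p)}{\mu x^2+(1-\mu)y^2}.
\end{equation}
Direct differentiation gives $Z_\mu''<0$. So at each $p$, the function $1/N_p$ is touched from below by a function with positive second derivative, and its own second derivative is positive. If $y=0$, then $1/N_p=2D(q\|p)/x^2$, and \eqref{eq:hess} applies. The case $x=0$ is symmetric.

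Let $L=\inf_pD(p\|q)=\inf_pD(q\|p)$. The function $D(p\|p+\delta)$ has slope $-\infty$ at $p=0$, so $L<D(0\|\delta)$. By \eqref{eq:Np},
\begin{equation}\label{eq:L}
 \sup_pN_p(x,y)\ge\max(x,y)^2/(2L).
\end{equation}
There are $c_1,c_4>0$ such that, whenever $p<c_1$ or $q>1-c_1$, some $z\in(p,q)$ satisfies
\begin{equation}\label{eq:corner}
 \min\{D(z\|p),D(z\|q)\}\ge L+c_4 .
\end{equation}
To see this for small $p$, first fix a small $z$ with $D(z\|\delta)>L$, and then let $p\to0$. The other end follows by reflection. For these $p$, monotonicity in $z$ gives $N_p\le\max(x,y)^2/\{2(L+c_4)\}$. Comparison with \eqref{eq:L} shows that the maximum is attained in the interior of $\cP$.

\emph{Part \textup{(b)}.} Homogeneity is clear from \eqref{eq:param}. Along a level curve of $N_p$, the coordinate $x$ increases and $y$ decreases at a nonzero rate. With Euler's identity, this makes both partial derivatives positive on the closed quadrant. This property, the positive second derivative in $p$, and the interior position of the maximizer all persist on a thin sector $\cS$, and on a slightly larger one. The implicit function theorem gives smoothness of $\bar p$ and of $N=N_{\bar p}$, and the gradient of $N$ is that of $N_p$ at $p=\bar p$. The estimate of $N-N_p$ is Taylor's theorem for $1/N_p$. Symmetry follows from $N_p(x,y)=N_{1-\delta-p}(y,x)$.

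\emph{Part \textup{(c)}.} Let $p\in\cP$. In the larger sector, the level curve $\Gamma=\{N_p=n\}$ consists of points $\sqrt n(\zeta(z,p),-\zeta(z,q))$, with $z$ in a compact subset of $(0,1)$. By Lemma~\ref{lem:binomial}, each of them is within $K/\sqrt n$ of a point on the graph of $Y$, for a fixed $K$.

Suppose that $N_p(x,y)<n-C$. Moving in the direction $(1,1)$, we reach $\Gamma$ only after each coordinate has increased by at least $cC/\sqrt n$. For large $C$, the point $(x,y)$ thus lies below and to the left of a point of the graph, and so is not in $\cF$. The converse is proved in the same way by moving in the direction $(-1,-1)$. The condition $N_p\le(1+c)n$ keeps that path in the larger sector.

Let $p\notin\cP$, and take $z$ from \eqref{eq:corner} and $\tau=\lceil nz\rceil$. By the Chernoff bound, $1-F_p(\tau)$ and $F_q(\tau)$ are at most $e^{-n(L+c_4)}$. For large $n$, both $x(\tau)$ and $y(\tau)$ therefore exceed $\{n(2L+c_4)\}^{1/2}$. So every point of $\cF$ has a coordinate exceeding this number. If $c_0$ is small, \eqref{eq:L} and continuity give $N\ge\max(x,y)^2/(2L+c_4/2)$ on $\cS$. Hence $N\ge(1+c)n$ on $\cF\cap\cS$.

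\emph{Part \textup{(d)}.} Multiplying $(x,y)$ by a factor $\nu=1+O(d^{-2})$ reduces the hypothesis to the case $C_1=0$. This replaces $u$ by $\nu u+O(1/d)$, which affects only the constants in the conclusion. We prove that case without the additive constant. By homogeneity we may then assume that $N(x_0,y_0)=1$. Put
\[
 \Upsilon(x)=\min\{y\ge0:N(x_+,y)\ge1\},\qquad S(x)=x^2+\Upsilon(x)^2 .
\]
The hypothesis gives $x^2+y_+^2\ge S(x)$, and $S(x_0)=x_0^2+y_0^2$. The level curve $N=1$ is smooth, with slope of order $-1$. It crosses the diagonal at some $\xc$, so $x_0-\xc\asymp x_0-y_0$, and $S'(\xc)=0$ by symmetry.

We need two properties of $S$. First, for $x,y\ge0$, the inequality $N(x,y)\ge1$ holds exactly when $2D(z\|p)\le x^2$ and $2D(z\|q)\le y^2$ for some $(z,p)$. By joint convexity of $D$, this condition defines a convex set of pairs $(x^2,y^2)$. So $S$ is a convex function of $x^2$ on $x\ge0$.

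Second, along the level curve, $S=2D(z\|p)+2D(z\|q)$ and $x=\zeta(z,p)$, where $p=\bar p(x,y)$. This convex function of $(z,p)$ has a critical point at $(\frac12,\pc)$, which corresponds to $\xc$. Its Hessian there is positive definite by \eqref{eq:hess}. Therefore
\begin{equation}\label{eq:growth}
 S(x)-S(\xc)\ge c(x-\xc)^2 .
\end{equation}
Beyond either end of the curve, $S(x)$ is $x^2$ plus a constant, so \eqref{eq:growth} holds for all real $x$.

For $x>x_0$, the two properties give
\[
 S(x)-S(x_0)\ge\frac{x^2-x_0^2}{x^2-\xc^2}\{S(x)-S(\xc)\}\ge c(x-x_0)(x-\xc)\ge cQ(u).
\]
For $\xc\le x\le x_0$, smoothness and $S'(\xc)=0$ give $S(x)-S(x_0)\ge-C(x_0-\xc)|u|$. For $x<\xc$, \eqref{eq:growth} gives $S(x)-S(x_0)\ge c(x-\xc)^2-C(x_0-\xc)^2$. In both of these cases,
\[
 S(x)-S(x_0)\ge cQ(u)-C(x_0-y_0)|u| .
\]
For $N_{\pc}$ the proof is the same, with $p$ held at $\pc$.
\end{proof}

It remains to justify the estimate $\bar p(a,b)-\pc\asymp(a-b)/d$ used in Corollary~\ref{cor:explicit} for $\delta_0\le\delta\le\delta_1$. Let $b>0$, and let $\mu$ attain the maximum in \eqref{eq:dual} at $p=\pc$ and $(x,y)=(a,b)$. The relation between $\mu$ and $z$ shows that $\mu\asymp b/d$ and $1-2\mu\asymp(a-b)/d$. So $\mu a^2+(1-\mu)b^2\asymp\mu d^2$. With $l=\log\{(1+\delta)/(1-\delta)\}$,
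\[
 Z_\mu'(\pc)=2\mu(1-\mu)\Bigl\{\frac{\sinh((1-\mu)l)}{1-\mu}-\frac{\sinh(\mu l)}\mu\Bigr\}\asymp\mu(1-2\mu).
\]
Hence $-\partial_p\{1/N_p(a,b)\}\asymp(a-b)/d^3$ at $\pc$, and this extends to $b=0$ by continuity. The second derivative has order $d^{-2}$ on $\cP$, and the estimate follows.

\end{document}
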